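\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb{P}} \newcommand\QQ{\mathbb{Q}} \newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}} \newcommand\OO{\mathcal{O}} \newcommand\EE{\mathcal{E}}
\newcommand\Aut{\mathrm{Aut}} \newcommand\GL{\mathrm{GL}} \newcommand\Rips{\mathrm{Rips}}
\newcommand\alb{\mathrm{alb}}

\begin{document}

\title[Automorphisms of irregular varieties]{On finite presentation of automorphism groups of irregular varieties over $\overline{\mathbb{F}}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


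\begin{abstract}
Let $X$ be a smooth projective $n$-fold over the algebraic closure of a finite field, with Albanese image of dimension at least $n-1$. We show that the component group of $\Aut(X)$ is finitely presented, and indeed of type $F_\infty$. More generally, we prove that finiteness properties of automorphism groups ascend along morphisms whose generic fibre has dimension at most one.
\end{abstract}

\maketitle

\section{Introduction}

Lesieutre \cite{Le18} discovered that the component group $\pi_0\Aut(X)=\Aut(X)/\Aut^0(X)$ of a smooth projective variety need not be finitely generated. His construction and its successors all need a base field which is not algebraic over a finite field. They leave the following problem open.

\begin{problem}\label{prob}
Is $\pi_0\Aut(X)$ finitely generated for every smooth projective variety $X$ over $\overline{\FF}_p$?
\end{problem}

The field really matters here. Over $\mathbb{C}$, finite generation fails for suitable blow-ups of K3 surfaces \cite{DO19} and of Enriques surfaces \cite{KO19}. Oguiso \cite{Og20} and Wang \cite{Wa19} carried these examples over to algebraically closed fields containing $\FF_p(t)$, for $p>2$ and $p>3$ respectively. They also proved that over $\overline{\FF}_p$, with $p$ odd, every smooth projective surface birational to a K3 or an Enriques surface has finitely generated automorphism group. The reason is that a point defined over a finite field has finite orbit, so the automorphisms which lift to a blow-up form a subgroup of finite index.

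In higher dimension, subvarieties and vector bundles can have infinite orbits even over a finite field, and this argument no longer applies. We answer Problem \ref{prob}, in every dimension and characteristic, when the Albanese morphism $\alb$ has generic fibre of dimension at most one.

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety over $\overline{\FF}_p$ with $\dim\alb(X)\geq\dim X-1$. Then $\pi_0\Aut(X)$ is of type $F_\infty$. In particular, it is finitely presented.
\end{theorem}

A group is \emph{of type $F_\infty$} if it has a classifying space with finitely many cells in each dimension. The theorem applies, for example, to every smooth projective variety birational to $A\times\PP^1$, where $A$ is an abelian variety. It assumes neither separability of $\alb$ nor the existence of a minimal model.

Theorem \ref{main} follows from an ascent theorem. Let $N(Y)$ be the lattice of line bundles on a projective variety $Y$ modulo numerical equivalence, and let $\Aut(Y)^*$ be the image of $\Aut(Y)$ in $\GL(N(Y))$. We say that $Y$ has \emph{property} (F) if $\Aut(Y)^*\cap G$ is of type $F_\infty$ for every algebraic $\QQ$-subgroup $G$ of $\GL(N(Y)_\QQ)$. For a morphism $f:X\to Y$, put
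\[ \Aut(f):=\{(g,h)\in\Aut(X)\times\Aut(Y)\mid f\circ g=h\circ f\}, \]
and let $\Aut(f)^*$ be its image in $\GL(N(X))\times\GL(N(Y))$.

\begin{theorem}\label{ascent}
Let $f:X\to Y$ be a non-constant morphism of projective varieties over $\overline{\FF}_p$. Assume that $X$ is smooth, that $\dim f(X)\geq\dim X-1$, and that $Y$ has property {\rm (F)}. Then $\Aut(f)^*\cap G$ is of type $F_\infty$ for every algebraic $\QQ$-subgroup $G$ of $\GL(N(X)_\QQ)\times\GL(N(Y)_\QQ)$.
\end{theorem}

\begin{corollary}\label{cor}
A smooth projective variety $X$ over $\overline{\FF}_p$ has property {\rm (F)}, and $\pi_0\Aut(X)$ is of type $F_\infty$, in each of the following cases.

{\rm (1)} For some $m\in\ZZ$ the system $|mK_X|$ is base point free, and the image of $(\alb,\varphi_{|mK_X|})$ has dimension at least $\dim X-1$.

{\rm (2)} There is a surjective morphism $X\to Y$ with $\dim Y\geq\dim X-1$, such that $Y$ has property {\rm (F)} and a subgroup of finite index of $\Aut(X)$ descends to $Y$.
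\end{corollary}

Theorem \ref{main} is the case $m=0$ of (1). Assertion (2) can be iterated along towers of fibrations in curves.

\begin{remark}
We do not solve Problem \ref{prob} in general. The bound on the fibre dimension is essential to our method, above all in Lemma \ref{unique}.
\end{remark}

The proof compares the automorphism group $\Lambda$ with a group $\Gamma$ of integral points of its Zariski closure. Each element of $\Gamma$ gives a relative polarization of $X$ with fixed numerical invariants. Those for which no horizontal divisor is very negative are bounded, and over a finite field they form finitely many $\Lambda$-orbits. For each of the others the very negative divisor is unique, and it persists under bounded changes of polarization once it is negative enough. This cuts the rest of $\Gamma$ into separated regions, which can be removed without affecting finiteness properties.

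Section \ref{sec2} collects the tools, including the group-theoretic step. Section \ref{sec3} studies negative divisors, and Section \ref{sec4} proves the results above.

\medskip\noindent{\bf Conventions.} Varieties are integral. Automorphisms act on divisor classes by push-forward. We write line bundles additively and often omit $f^*$. Orbits in a group are orbits for left multiplication.

\section{Preliminaries}\label{sec2}

We first recall some standard facts.

\begin{proposition}\label{standard}
Let $V$ be a projective variety of dimension $n$ over an algebraically closed field.

{\rm (1)} The map $\pi_0\Aut(V)\to\Aut(V)^*$ has finite kernel.

{\rm (2)} The Euler characteristic is a polynomial function on $N(V)$, with leading part $x^n/n!$.

{\rm (3)} If $h_1,\dots,h_{n-2}$ are nef, then the form $x\cdot y\cdot h_1\cdots h_{n-2}$ has at most one positive eigenvalue. Only finitely many automorphisms of $N(V)$ preserve $x^n$ and fix a given ample class.

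{\rm (4)} For a morphism $f:V\to W$ of projective varieties, there is an ample $L$ on $V$ such that $L+\tau$ is $f$-very ample and has no higher direct images for every $f$-numerically trivial $\tau$.
\end{proposition}

\begin{proof}
See \cite[Section 2]{Br18} for (1), and \cite{Kl66, Kl05} for (2) and for the Hodge index theorem (3). Assertion (4) follows from relative Fujita vanishing \cite[Theorem 1.5]{Ke03} and Castelnuovo--Mumford regularity.
\end{proof}

For a torsion-free sheaf $\EE$ on $\PP^d$, let $\mu_{\max}(\EE)$ be the largest slope of a nonzero subsheaf. It is unchanged by extension of the base field.

\begin{theorem}\label{langer}
Let $\EE$ be a torsion-free sheaf of rank $\rho$ on $\PP^d$ over a field of characteristic $p$. Let $x\geq\max(0,\mu_{\max}(\EE))$.

{\rm (1)} If $\EE$ is slope semistable, then so is $\EE^{\otimes m}$ modulo torsion, for all $m\geq1$.

{\rm (2)} The sheaves $\EE$ with given $x$ and given Hilbert polynomial form a bounded family. In particular, they are all $m$-regular for one $m$.

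{\rm (3)} If $d=2$, then $h^0(\EE)\leq\rho(x+c_\rho)^2/2$, where $c_\rho$ depends only on $\rho$.
\end{theorem}

\begin{proof}
As $T_{\PP^d}$ is globally generated, semistable sheaves on $\PP^d$ are strongly semistable \cite[Corollary 2.5]{La04a}. So (1) is the theorem of Ramanan and Ramanathan \cite[Theorem 6.1]{La04a}. Assertions (2) and (3) are due to Langer: see \cite[Section 4]{La04a} and \cite[Theorem 3.3]{La04b}.
\end{proof}

We turn to groups. Type $F_\infty$ is insensitive to finite index and to finite kernels, and is preserved by extensions \cite[Section 7.2]{Ge08}. Arithmetic subgroups of linear algebraic $\QQ$-groups are of type $F_\infty$ \cite[Section 11]{BS73}. A surjective homomorphism of such groups takes arithmetic subgroups to arithmetic subgroups \cite[Chapter 4]{PR94}.

Let $\Gamma$ be a finitely generated group with a left-invariant word metric. For $P\subset\Gamma$, let $\Rips_r(P)$ be the complex whose simplices are the finite subsets of $P$ of diameter at most $r$. Call $P$ \emph{coarsely highly connected} if for all $n$ and $r$ there is $r'\geq r$ such that every map $S^i\to\Rips_r(P)$, $0\leq i\leq n$, is null-homotopic in $\Rips_{r'}(P)$. Suppose that $P$ is a non-empty finite union of orbits of a subgroup $\Lambda$. Brown's criterion says that $P$ is coarsely highly connected if and only if $\Lambda$ is of type $F_\infty$ (see \cite{Br87} and \cite[Chapter 9]{DK18}).

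The next proposition is a coarse version of a familiar fact: when a group splits over edge groups with good finiteness properties, the vertex groups inherit the finiteness properties of the whole group.

\begin{proposition}\label{walls}
Let $\Gamma$ be of type $F_\infty$, let $\Lambda\subset\Gamma$ be a subgroup, and let $R:\Gamma\to[0,\infty)$ be $\Lambda$-invariant. Put $P_N:=\{R\leq N\}$. Let $\{U_j\}$ be a family of disjoint non-empty subsets of $\Gamma$ permuted by $\Lambda$. Assume the following.

{\rm (a)} Each $P_N$ is a finite union of $\Lambda$-orbits.

{\rm (b)} For every $r$ there is $N$ such that each ball of radius $r$ with centre outside $P_N$ lies in some $U_j$.

{\rm (c)} For each $j$ there is a subgroup $\Gamma_j\subset\Gamma$ of type $F_\infty$ such that each $U_j\cap P_N$ is a finite union of $\Gamma_j$-orbits.

Then $\Lambda$ is of type $F_\infty$.
\end{proposition}

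\begin{proof}
Fix $n$ and $r$. Choose $r_1\geq\max(r,1)$ such that spheres of dimension at most $n$ in $\Rips_r(\Gamma)$ become null-homotopic in the connected complex $C:=\Rips_{r_1}(\Gamma)$. Take $N\geq R(1)$ as in (b) for the radius $r_1$. Then $C$ is the union of $C_0:=\Rips_{r_1}(P_N)$ and the pairwise disjoint subcomplexes $C_j:=\Rips_{r_1}(U_j)$. Moreover,
\[ C_0\cap C_j=\Rips_{r_1}(B_j),\qquad B_j:=U_j\cap P_N. \]
Each $B_j$ is non-empty, because $C$ is connected. By (c) it is coarsely highly connected, and by (a) the $B_j$ fall into finitely many $\Lambda$-orbits.

Working one skeleton at a time, we therefore find $r_2\geq r_1$, independent of $j$, and maps from the $(n+1)$-skeleton of $C_j$ to $\Rips_{r_2}(B_j)$ which agree with the inclusion on $C_0\cap C_j$. These glue to a map from the $(n+1)$-skeleton of $C$ to $\Rips_{r_2}(P_N)$ which agrees with the inclusion on $C_0$.

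By (a), $P_N$ lies within bounded distance of $\Lambda$. A nearest point map $P_N\to\Lambda$ thus induces a map $\Rips_{r_2}(P_N)\to\Rips_{r_3}(\Lambda)$ for some $r_3$. Hence spheres of dimension at most $n$ in $\Rips_r(\Lambda)$ are null-homotopic in $\Rips_{r_3}(\Lambda)$, and Brown's criterion applies.
\end{proof}

\section{Negative horizontal divisors}\label{sec3}

In this section the base field is any infinite field of characteristic $p$. This generality lets us cut by generic hyperplanes.

\begin{notation}\label{not}
(1) Let $f:X\to Z$ be a surjective morphism of projective varieties, with $X$ regular, $\dim Z=d\geq1$ and $\dim X=d+1$. Let $L$ be an $f$-very ample line bundle with no higher direct images. The sheaf $F:=f_*L$ is torsion-free, and we denote its rank by $r$.

\smallskip
(2) A prime divisor $D\subset X$ is \emph{horizontal} if $f(D)=Z$. Let $\nu(D)$ be its degree over $Z$. For a product $\alpha$ of $d-1$ divisor classes on $Z$, put
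\[ \sigma_\alpha(D):=\frac{L\cdot\alpha\cdot D}{\nu(D)}. \]
For $h$ ample on $Z$, let $R_h$ be the supremum of $0$ and the numbers $-\sigma_{h^{d-1}}(D)$ with $D$ horizontal.

\smallskip
(3) A \emph{constant} is a number depending only on the polynomials $\chi(X,\cdot)$ and $\chi(Z,\cdot)$ in $K_X$, $L$ and the other line bundles named in the statement. In particular, $r$ and the intersection numbers of these bundles are constants. The letter $c$ denotes a constant which may change from line to line.
\end{notation}

Suppose that $d\geq2$ and that $h$ is very ample on $Z$. Let $Z'$ be the generic member of $|h|$, defined over the function field of $|h|$, and let $X':=f^{-1}(Z')$. Then $X'$ is the generic fibre over $|h|$ of a projective bundle over $X$, so it is regular and integral. Likewise $Z'$ is integral. Distinct horizontal divisors on $X$ cut out distinct horizontal divisors on $X'$, with the same values of $\nu$. The hypotheses of Notation \ref{not} (1) pass to $X'\to Z'$, and $K_{X'}=(K_X+h)|_{X'}$. Hence constants for $X'$ are constants for $X$ and $h$. We call this operation \emph{cutting by $h$}.

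\begin{lemma}\label{unique}
Let $h,h_1,\dots,h_{d-1}$ be very ample on $Z$, and let $\alpha=h_1\cdots h_{d-1}$.

{\rm (1)} There is a constant $N_0\geq0$ such that at most one horizontal divisor $D$ satisfies $\sigma_\alpha(D)<-N_0$.

{\rm (2)} Let $\tau$ be a line bundle of degree zero on the generic fibre of $f$. Then $|\tau\cdot\alpha\cdot D|\leq c\,\nu(D)$ for this $D$.
\end{lemma}

\begin{proof}
After cutting by the $h_i$, we may assume that $X$ is a surface. Put
\[ \Phi:=\frac{f^*h}{\deg h},\qquad e:=L\cdot\Phi,\qquad M:=\frac{L}{e}-\frac{L^2}{2e^2}\Phi. \]
Then $M^2=\Phi^2=0$ and $M\cdot\Phi=1$. The orthogonal complement of $M$ and $\Phi$ is negative definite, and we write $|v|^2=-v^2$ on it. For a horizontal $D$ with $\nu:=\nu(D)=D\cdot\Phi$, write
\[ D/\nu=M-x\Phi+v,\qquad K_X=\kappa M+b\Phi+w, \]
with $v,w$ in this complement. The numbers $\kappa$, $b$ and $|w|$ are constants, and $\sigma_\alpha(D)=-ex+L^2/2e$.

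Let $X_\eta$ be the generic fibre. The field $H^0(\OO_{X_\eta})$ embeds in the function field of $D$, so $\kappa=-2\chi(\OO_{X_\eta})\geq-2\nu$. The degree of the field $H^0(\OO_D)$ divides $\deg(h|_D)=\nu\deg h$, so adjunction gives $K_X\cdot D+D^2\geq-2\nu\deg h$. Dividing by $\nu$, we get
\[ -(\kappa+2\nu)x+b+w\cdot v-\nu|v|^2\geq-2\deg h. \]
If $x\geq0$, it follows that $|v|^2\leq|w||v|+b+2\deg h$. Thus $|v|\leq c_1$ for a constant $c_1$.

Choose $N_0$ so that $\sigma_\alpha(D)<-N_0$ implies $x>c_1^2$. Two distinct divisors $D,D'$ with this property would satisfy
\[ 0\leq\frac{D\cdot D'}{\nu\nu'}=-x-x'+v\cdot v'<0. \]
This proves (1). For (2), write $\tau=b'\Phi+w'$ with $w'$ orthogonal to $M$ and $\Phi$. Then $\tau\cdot D/\nu=b'+w'\cdot v$, which is bounded by a constant.
\end{proof}

The next lemma says that negative horizontal divisors account for all the instability of $F$. Its proof is a variant of Xiao's Harder--Narasimhan method \cite{Xi87}.

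\begin{lemma}\label{slope}
Let $h$ be very ample on $Z$, and let $\pi:Z\to\PP^d$ be a finite morphism with $\pi^*\OO(1)=h$. Then
\[ \mu_{\max}(\pi_*F)\leq R_h/h^d+c. \]
If instead $\dim X=d$, with the other hypotheses unchanged, then $\mu_{\max}(\pi_*F)\leq c$.
\end{lemma}

\begin{proof}
Let $\EE\subset\pi_*F$ be the maximal destabilizing subsheaf, of slope $t$. We may assume $t\geq0$. Let $X'\to X$ be the blow-up of the base ideal of the nonzero map $(\pi f)^*\EE\to L$. On $X'$ we have $L=M+B$, where $B$ is effective and $M$ is a quotient of the pull-back of $\EE$. Let $H$ be the pull-back of $\OO(1)$.

We claim that every subvariety $V\subset X'$ of dimension $d+j$ dominating $\PP^d$ satisfies
\begin{equation}\label{height}
M^{j+1}\cdot H^{d-1}\cdot V\geq(j+1)\,t\,M^j\cdot H^d\cdot V.
\end{equation}
Let $W$ be the image of $V$ in $\mathrm{Proj}\,\mathrm{Sym}\,\EE$. If $\dim W<\dim V$, both sides vanish. Otherwise the projection formula lets us replace $(V,M)$ by $(W,\OO_W(1))$. For $m\gg0$, the direct image of $\OO_W(m)$ on $\PP^d$ is a torsion-free quotient of $\EE^{\otimes m}$. So its slope is at least $mt$, by Theorem \ref{langer} (1). By asymptotic Riemann--Roch, its rank and degree are
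\[ \frac{m^j}{j!}M^j\cdot H^d\cdot W+O(m^{j-1})\quad\text{and}\quad\frac{m^{j+1}}{(j+1)!}M^{j+1}\cdot H^{d-1}\cdot W+O(m^j). \]
This gives \eqref{height}. If $\dim X=d$, we obtain $tH^d\leq M\cdot H^{d-1}\leq L\cdot H^{d-1}$, as required.

Now let $\dim X=d+1$, and put $q(x,y):=x\cdot y\cdot H^{d-1}$. Every prime divisor $\Sigma\subset X'$ satisfies
\[ q(M,\Sigma)\geq t\,H^d\cdot\Sigma,\qquad q(L,\Sigma)\geq-(R_h/h^d)\,H^d\cdot\Sigma. \]
Indeed, if $\Sigma$ dominates $Z$, then it is the strict transform of a horizontal divisor, and we use \eqref{height} and the definition of $R_h$. If not, then $H^d\cdot\Sigma=0$, and we use that $M$ and $L$ are nef on fibres.

Since $M\cdot H^d\geq0$, we have $B\cdot H^d\leq L\cdot H^d$, and \eqref{height} gives $q(M,M)\geq t\,M\cdot H^d$. Therefore
\[ q(L,L)=q(M,M)+q(M,B)+q(L,B)\geq(t-R_h/h^d)\,L\cdot H^d. \]
Both $q(L,L)$ and $L\cdot H^d>0$ are constants, so the lemma follows.
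\end{proof}

We next vary the polarization. In the following lemma it is important that the factor $2r$ does not depend on $h$.

\begin{lemma}\label{generate}
Assume $d=2$, and let $h$ be very ample on $Z$. There is a constant $c$ such that
\[ \sigma_u(D)\geq-\Bigl(\frac{2rR_h}{h^2}+c\Bigr)\,h\cdot u \]
for all horizontal divisors $D$ and all nef classes $u$ on $Z$. The constant does not depend on $u$.
\end{lemma}

\begin{proof}
Take $\pi$ as in Lemma \ref{slope}, and choose $x=R_h/h^2+c$ with $x\geq\max(0,\mu_{\max}(\pi_*F))$. We show that global sections generate $F(mh)$ at the generic point of $Z$ when $m>2rx+c$.

If $H^2(F(mh))\neq0$, duality gives a nonzero map $F\to\omega_Z(-mh)$. Its kernel $F'$ has rank $r-1$, and
\[ mh^2-c\leq\deg\pi_*F'\leq(r-1)h^2x. \]
So for $m>(r-1)x+c$ we have $H^2(F(mh))=0$, and hence
\[ h^0(F(mh))\geq\chi(F(mh))\geq rh^2(m-c)^2/2. \]
If the global sections generate a subsheaf of rank less than $r$, then Theorem \ref{langer} (3) gives
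\[ h^0(F(mh))\leq(r-1)h^2(m+x+c)^2/2. \]
Since $r\geq(r-1)(1+1/2r)^2$, the two bounds are incompatible when $m>2rx+c$.

For such $m$, some section of $L+mh$ is nonzero on $D$, because $L$ is $f$-generated. Hence $(L+mh)\cdot u\cdot D\geq0$. Taking the least such integer $m$ proves the lemma.
\end{proof}

\begin{proposition}\label{persist}
Let $h,h'$ be very ample on $Z$, and let $a\geq1$ be an integer such that $ah-h'$ and $ah'-h$ are nef. For every $N$ there is $N'$, depending only on $N$, $a$ and constants, such that every horizontal divisor $D$ with $\sigma_{h^{d-1}}(D)<-N'$ satisfies $\sigma_{(h')^{d-1}}(D)<-N$.
\end{proposition}

\begin{proof}
There is nothing to prove if $d=1$. Otherwise, we replace the factors $h$ by $h'$ one at a time, cutting at each step by the $d-2$ unchanged factors. So we may assume $d=2$.

Put $b:=8ra$, $\eta:=1/8r$ and $h_i:=(b-i)h+ih'$ for $0\leq i\leq b$. These bundles are very ample, and the classes $\eta h_i\pm(h'-h)$ are nef. For $i<b$, it follows that
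\[ u:=(1+\eta)h_i-h_{i+1}\quad\text{and}\quad 2\eta h_i-u \]
are nef. Suppose that $\sigma_{h_i}(D)=-R$, where $R$ exceeds the constant of Lemma \ref{unique} (1) for $h_i$. That lemma shows that $R_{h_i}=R$. By Lemma \ref{generate}, $\sigma_u(D)\geq-4r\eta R-c=-R/2-c$. Therefore
\[ \sigma_{h_{i+1}}(D)=(1+\eta)\sigma_{h_i}(D)-\sigma_u(D)\leq-R/2+c. \]
If $\sigma_{h_0}(D)$ is negative enough, we can apply this $b$ times. As $h_0=bh$ and $h_b=bh'$, the proposition follows.
\end{proof}

\section{Finite presentation}\label{sec4}

From now on we work over $k=\overline{\FF}_p$. Let $f:X\to Y$ be as in Theorem \ref{ascent}, and put $Z:=f(X)$ and $d:=\dim Z\geq1$. Let $N(X/Y)$ be the quotient of $N(X)$ by the $f$-numerically trivial classes.

\begin{lemma}\label{unipotent}
The image of $\Aut(f)$ in $\GL(N(X/Y))$ has a unipotent subgroup of finite index.
\end{lemma}

\begin{proof}
It suffices to show that the eigenvalues of each $(g,h)\in\Aut(f)$ are roots of unity, since the elements congruent to $1$ modulo $3$ are then unipotent. We may freely replace $(g,h)$ by a power.

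The lattice $N(X/Y)$ embeds in a finite sum of lattices $N(W)$, where each $W$ is an irreducible component of a closed fibre $f^{-1}(y)$. Every point of $Y(k)$ is periodic under $h$. So we may assume $h(y)=y$ and $g(W)=W$, and it is enough to treat $N(W)$.

Let $E$ be a prime divisor lying over $W$ and dominating it, on the normalized blow-up of $X$ along $W$. We may assume that $g$ preserves $E$. The restriction $w$ of $\mathrm{ord}_E$ to $k(Z)$ is a valuation centred at $y$. By Abhyankar's inequality, $k(E)$ has transcendence degree at most one over the residue field $\kappa(w)$.

A nonzero element of $\kappa(w)$ is the residue of a quotient $a/b$ with $a,b\in\OO_{Z,y}$ and $w(a)=w(b)=m$. It depends only on $a$ and $b$ modulo $\mathfrak{m}_y^{m+1}$. On the finite-dimensional $k$-vector space $\OO_{Z,y}/\mathfrak{m}_y^{m+1}$, the automorphism $h$ has finite order. Thus every element of $\kappa(w)$ has finite orbit.

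Put $e:=\dim E$. We may assume $e\geq2$, as otherwise $N(W)$ has rank at most one. By the above, we may assume that $g$ fixes $e-1$ algebraically independent elements of $k(E)$. Let $E'$ be the closure of the graph of the resulting map $E\dashrightarrow\PP^{e-1}$. Then $g$ acts on $E'$ and fixes the pull-back $A$ of $\OO(1)$, and $N(W)$ embeds in $N(E')$.

Suppose that $g$ has spectral radius $\rho>1$ on $N(E')$. By the Perron--Frobenius theorem there is a nef class $\theta\neq0$ with $g_*\theta=\rho\theta$. Invariance gives $\theta\cdot A^{e-1}=0$. Let $H$ be ample, and let $j\leq e-2$ be maximal with $\theta\cdot A^j\cdot H^{e-1-j}>0$. Consider the form
\[ q(x,y):=x\cdot y\cdot A^j\cdot H^{e-2-j}. \]
Modulo its radical, $\theta$ and $A$ are nonzero, orthogonal, and lie in the closed positive cone. By the Hodge index theorem they are proportional and isotropic. Now $q(A,A)=0$ forces $j=e-2$, so $q$ is $g$-invariant. Proportionality then gives $\rho=1$, a contradiction. So the spectral radius is $1$, and Kronecker's theorem finishes the proof.
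\end{proof}

For an algebraic $\QQ$-subgroup $G$ of $\GL(N(X)_\QQ)\times\GL(N(Y)_\QQ)$, let $G(\ZZ)$ be the stabilizer of the two lattices in $G(\QQ)$. Put
\[ \Gamma(G):=\{(g,h)\in G(\ZZ)\mid h\in\Aut(Y)^*\}. \]

\begin{lemma}\label{ambient}
The group $\Gamma(G)$ is of type $F_\infty$.
\end{lemma}

\begin{proof}
Let $\overline{G}$ be the image of $G$ in $\GL(N(Y)_\QQ)$. The map $G(\ZZ)\to\overline{G}(\ZZ)$ has arithmetic kernel and image of finite index. So $\Gamma(G)$ is an extension of a subgroup of finite index of $\Aut(Y)^*\cap\overline{G}$ by an arithmetic group. Now use property (F).
\end{proof}

Let $\Lambda:=\Aut(f)^*\cap G$ be the group in Theorem \ref{ascent}. By Lemma \ref{unipotent}, its image in $\GL(N(X/Y))$ is finitely generated and virtually nilpotent, hence of type $F_\infty$. It therefore suffices to treat the kernel, which is again the intersection of $\Aut(f)^*$ with an algebraic subgroup. So we assume that $\Lambda$ acts trivially on $N(X/Y)$, and we replace $G$ by the Zariski closure of $\Lambda$. We still have $\Lambda=\Aut(f)^*\cap G$.

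By Zariski density, $G$ acts trivially on $N(X/Y)$, fixes $K_X$ and commutes with $f^*$. It also preserves the polynomial $\chi(X,\cdot)$ on $N(X)$, and the polynomials $\chi(Y,\cdot)$ and $\chi(Z,\cdot)$ on $N(Y)$.

\begin{notation}
(1) Put $\Gamma:=\Gamma(G)$. Choose a finite field $\FF_q$ over which $X$, $Y$, $f$ and line bundles generating $N(X)$ and $N(Y)$ are defined.

\smallskip
(2) Choose $L$ on $X$ by applying Proposition \ref{standard} (4) to $f$, and $H$ on $Y$ by applying it to the constant map. For $\gamma\in\Gamma$, choose line bundles $L_\gamma$ and $H_\gamma$ over $\FF_q$ in the classes $\gamma[L]$ and $\gamma[H]$.

\smallskip
(3) For a horizontal divisor $D$, put
\[ \sigma_\gamma(D):=\frac{L_\gamma\cdot H_\gamma^{d-1}\cdot D}{\nu(D)}. \]
Let $R(\gamma)$ be the supremum of $0$ and the numbers $-\sigma_\gamma(D)$. If $\dim X=d$, there are no horizontal divisors and $R=0$.
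\end{notation}

Since $L_\gamma-L$ is $f$-numerically trivial, $L_\gamma$ is $f$-very ample with no higher direct images. Since $\gamma$ acts on $N(Y)$ as an automorphism of $Y$ does, $H_\gamma$ is very ample with no higher cohomology. So Section \ref{sec3} applies to $(L_\gamma,H_\gamma|_Z)$, and \emph{its constants do not depend on $\gamma$}. In particular, $R(\gamma)$ is finite by Lemma \ref{unique}.

As $\nu(D)=(H_\gamma^d\cdot D)/(H^d\cdot Z)$, the number $\sigma_\gamma(D)$ depends only on the class $\gamma^{-1}[D]$. It follows that $R$ is $\Lambda$-invariant.

\begin{proposition}\label{finite}
For every $N$, the set $P_N=\{\gamma\in\Gamma\mid R(\gamma)\leq N\}$ is a finite union of $\Lambda$-orbits.
\end{proposition}

\begin{proof}
For $\gamma\in P_N$, take a finite morphism $\pi:Z\to\PP^d$ with $\pi^*\OO(1)=H_\gamma|_Z$. The sheaf $\pi_*f_*L_\gamma$ has a fixed Hilbert polynomial, and its $\mu_{\max}$ is bounded by Lemma \ref{slope}. By Theorem \ref{langer} (2), it is $m$-regular for some $m\geq0$ independent of $\gamma$. Hence $f_*L_\gamma(mH_\gamma)$ is globally generated, and
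\[ A_\gamma:=L_\gamma+(m+1)f^*H_\gamma \]
is very ample with no higher cohomology. Its class is $\gamma[A]$, where $A:=L+(m+1)f^*H$.

Choose bases over $\FF_q$ for the sections of $A_\gamma$ and $H_\gamma$. They give embeddings $Y\subset\PP^b$ and $X\subset\PP^a\times\PP^b$, in which $f$ is the second projection. The integers $a,b$ and both Hilbert polynomials are independent of $\gamma$. The two Hilbert schemes have finitely many $\FF_q$-points, so only finitely many pairs of subschemes occur.

Consider the elements $\gamma$ giving one such pair, and fix one of them, $\gamma_0$. For each $\gamma$, comparing the embeddings gives $u_\gamma\in\Aut(f)^*$ with
\[ u_\gamma\gamma([A],[H])=\gamma_0([A],[H]). \]
Thus $\gamma_0^{-1}u_\gamma\gamma$ preserves the intersection forms of $X$ and $Y$, and fixes an ample class on each. By Proposition \ref{standard} (3), it takes finitely many values. If it takes the same value for $\gamma$ and $\gamma'$, then
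\[ \gamma'\gamma^{-1}=u_{\gamma'}^{-1}u_\gamma\in\Aut(f)^*\cap G=\Lambda. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ascent}]
The group $\Gamma$ is of type $F_\infty$ by Lemma \ref{ambient}. If $\dim X=d$, then $R=0$, and $\Lambda$ has finite index in $\Gamma$ by Proposition \ref{finite}. So assume $\dim X=d+1$.

Let $N_0$ be the constant of Lemma \ref{unique} (1) for $L_\gamma$ and $\alpha=H_\gamma^{d-1}$. For a horizontal divisor $D$, put
\[ U_D:=\{\gamma\in\Gamma\mid\sigma_\gamma(D)<-N_0\}. \]
By that lemma these sets are disjoint, and $R(\gamma)=-\sigma_\gamma(D)$ on $U_D$. They are permuted by $\Lambda$, and they cover the complement of $P_{N_0}$. We apply Proposition \ref{walls} to the non-empty ones. Condition (a) is Proposition \ref{finite}.

To check (b), fix $s\in\Gamma$. Choose $a\geq1$ such that $aH-H_s$ and $aH_s-H$ are nef. Since $\Gamma$ preserves the nef cone of $Y$, the classes $aH_\gamma-H_{\gamma s}$ and $aH_{\gamma s}-H_\gamma$ are nef for all $\gamma$. The constants attached to $L_\gamma$, $L_{\gamma s}$, $H_\gamma$ and $H_{\gamma s}$ depend on $s$ but not on $\gamma$.

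Let $\gamma\in U_D$. By Proposition \ref{persist}, the number
\[ L_\gamma\cdot H_{\gamma s}^{d-1}\cdot D/\nu(D) \]
tends to $-\infty$ as $R(\gamma)\to\infty$, uniformly in $\gamma$ and $D$. Once it is negative enough, it differs from $\sigma_{\gamma s}(D)$ by a bounded amount, by Lemma \ref{unique} (2) with $\tau=L_{\gamma s}-L_\gamma$. Hence $\gamma s\in U_D$ as soon as $R(\gamma)$ exceeds a number depending only on $s$. A ball contains finitely many $s$, so (b) holds.

To check (c), let $\Gamma_D$ be the stabilizer of the class $[D]$ in $\Gamma$. It is of type $F_\infty$, by Lemma \ref{ambient} applied to the stabilizer of $[D]$ in $G$. The function $\gamma\mapsto\sigma_\gamma(D)$ is $\Gamma_D$-invariant, so $\Gamma_D$ preserves
\[ U_D\cap P_N=\{\gamma\mid-N\leq\sigma_\gamma(D)<-N_0\}. \]
Suppose that $\gamma$ and $\lambda\gamma$ both lie in this set, where $\lambda\in\Lambda$ is induced by $(g,h)\in\Aut(f)$. Then $\lambda\gamma\in U_D\cap U_{g(D)}$, so $g(D)=D$ and $\lambda\in\Gamma_D$. By (a), the set is therefore a finite union of $\Gamma_D$-orbits.

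Proposition \ref{walls} now shows that $\Lambda$ is of type $F_\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} and Theorem \ref{main}]
We may assume $\dim X\geq2$. By Proposition \ref{standard} (1), it suffices to prove property (F).

(1) Let $A$ be the Albanese variety of $X$, and consider
\[ f:=(\alb,\varphi_{|mK_X|}):X\to Y:=A\times\PP^l. \]
An automorphism of $Y$ descends to $A$ and fixes $K_Y$, so $\Aut(Y)^*=\Aut(A)^*$. Translations act trivially on $N(A)$. The arithmetic group $\mathrm{End}(A)^\times$ acts on $N(A)_\QQ$ through an algebraic representation of the unit group of $\mathrm{End}(A)_\QQ$. Hence $\Aut(Y)^*$ is arithmetic in its Zariski closure, and so is its intersection with any algebraic $\QQ$-subgroup. Thus $Y$ has property (F).

The map $\Aut(f)^*\to\Aut(X)^*$ is surjective, by functoriality of $f$. For $(g,h)\in\Aut(f)$, the action of $h$ on $N(Y)$ is determined by the automorphism of $A$ induced by $g$, and this is a translation when $g\in\Aut^0(X)$. So the kernel is finite, by Proposition \ref{standard} (1). Theorem \ref{ascent} now gives property (F) for $X$.

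(2) Let $f:X\to Y$ be the given morphism. Since $f^*:N(Y)\to N(X)$ is injective, $\Aut(f)^*$ embeds in $\Aut(X)^*$. Its image has finite index by assumption, and Theorem \ref{ascent} applies again.
\end{proof}

\end{document}
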